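# The giant component and the double jump in bilateral agreement graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moharrami, Subramanian, Liu and Sundaresan introduced the Erlang weighted tree as the local limit of the La–Kabkab random graph. They found its survival criterion and growth rate when the vertex budgets have an exponential moment. We prove the survival criterion for every budget law, and the growth theorem under a sharp tail condition that is weaker than a finite mean. We then prove their conjecture on the size of the giant component, again for every budget law. For budgets of finite mean, we show that the largest component has order $\log n$ below the threshold and order $n^{2/3}$ at the threshold.

## 1. Introduction

Give the edges of the complete graph on $[n]$ i.i.d. continuous costs, and give each vertex $v$ a *budget* $d_v\in\{1,2,\dots\}$. Each vertex $v$ *lists* its $\min(d_v,n-1)$ cheapest edges. The graph $G_n$ of La and Kabkab [2] consists of the edges listed by both endpoints. Its law does not depend on the cost distribution. Let $\Lambda_1\ge\Lambda_2$ be the sizes of its two largest components.

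Fix a law $P$ on $\{1,2,\dots\}$ with $P(1)<1$. Let $D\sim P$, and let $N$ be an independent unit-rate Poisson process with points $\xi_1<\xi_2<\cdots$. The *Erlang weighted tree* $\mathcal T$ is built from independent copies of $(D,N)$, one for each vertex.

- The root makes *offers* of costs $\xi_1,\dots,\xi_D$.
- An offer of cost $t$ goes to a new vertex, which *accepts* if $t<\xi_D$.
- A vertex that accepts joins $\mathcal T$ with *type* $(D-1,\xi_D)$ and makes offers of costs $\xi_1,\dots,\xi_{D-1}$.

This is the tree of [1], because $\xi_k$ is Erlang distributed and, given $\xi_k$, the earlier points are uniform order statistics. Put $\zeta=\mathbb P(|\mathcal T|=\infty)$. Let $Z_l$ be the size of generation $l$, and let $Z_l(A)$ count its vertices with type in $A$.

### Previous results

Moharrami, Subramanian, Liu and Sundaresan [1] proved that $\mathcal T$ is the local limit of $G_n$. **Assuming $\mathbb Ee^{\theta D}<\infty$ for some $\theta>0$**, they found the principal eigenvalue $\beta_0$ of the mean operator and proved the following.

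- $\zeta>0$ if and only if $\beta_0>1$, and the extinction equation then has exactly one nontrivial solution.
- $\mathbb EZ_l/\beta_0^l$ has a finite positive limit.
- If $\beta_0>1$, then $Z_l(A)/\beta_0^l$ converges almost surely and in $L^2$.

For the finite graph they obtained only $\limsup\mathbb E\Lambda_1/n\le\zeta$. Their Open Problem 3 asks whether $\Lambda_1/n\to\zeta$. Their Open Problem 4 asks how far the moment assumption can be relaxed.

Dabirian and Subramanian [3] later showed that the connectivity threshold for a common budget is $\log n$. They record the giant-component statement as a conjecture. The theory of [4] does not apply here, because the edges of $G_n$ are dependent. The degree-constrained process, whose phase transition is known (see [6]), is a different model: there a rejected edge uses no budget.

### New results

Write $\vee,\wedge$ for maximum and minimum. For $j\ge1$ and $t\ge0$ define
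$$a_j(t)=\mathbb P(N(t)\le D-j),\qquad Ku(t)=\int_0^\infty a_2(s\vee t)\,u(s)\,ds,$$
$$\beta=\|K\|_{L^2(\mathbb R_+)\to L^2(\mathbb R_+)}\in(0,\infty],\qquad \tau=\limsup_{k\to\infty}k\,\mathbb P(D\ge k).$$
Section 2 shows that $\beta=\beta_0$ in the setting of [1]. A finite mean implies $\tau=0$.

Let $\rho(t)$ be the probability that an offer of cost $t$ has infinitely many descendants. For measurable $u:\mathbb R_+\to[0,1]$ put
$$\Phi u(t)=\mathbb E\Big[\mathbf 1_{\{t<\xi_D\}}\Big(1-\prod_{i<D}(1-u(\xi_i))\Big)\Big].$$
Then $\rho=\Phi\rho$ and $\zeta=1-\mathbb E\prod_{i\le D}(1-\rho(\xi_i))$. The substitution $f(x)=1-x^{-1}\int_0^xu$ turns $\Phi$ into the extinction operator of [1].

**Theorem 1 (survival).** For every $P$:

(a) $\zeta>0$ if and only if $\beta>1$.

(b) $\Phi^lu\to\rho$ pointwise whenever $u$ is not almost everywhere zero.

(c) $(\mathbb EZ_l)^{1/l}\to\beta$, and $\beta<\infty$ if and only if $\tau<\infty$.

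**Theorem 2 (growth).** Suppose $4\tau<\beta$. Then $\beta$ is a simple eigenvalue of $K$, with a positive unit eigenfunction $h$, and the following hold.

(a) $\mathbb EZ_l=\beta^{l-1}\langle a_1,h\rangle^2+O(\theta^l)$ for some $\theta<\beta$.

(b) If $\beta>1$, there is a random variable $W$, almost surely positive on survival, such that for every Borel set $A$ of types
$$\beta^{-l}Z_l(A)\to W\cdot\mathbb E\Big[\mathbf 1_{\{(D-1,\xi_D)\in A\}}\int_0^{\xi_D}h\Big]$$
almost surely and in $L^1$. If $9\tau/2<\beta$, the convergence also holds in $L^2$.

The hypothesis cannot be weakened to $4\tau\le\beta$. For $P(k)=1/(k(k-1))$, $k\ge2$, we have $\tau=1$, $\beta=4$ and $\mathbb EZ_l/4^l\to0$.

**Theorem 3 (the giant).** Let the budgets be deterministic, with empirical law converging weakly to an arbitrary $P$. For every $\varepsilon>0$ there is $c>0$ such that, for large $n$,
$$\mathbb P\big(|\Lambda_1-\zeta n|>\varepsilon n\ \text{ or }\ \Lambda_2>\varepsilon n\big)\le e^{-cn}.$$

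By conditioning, $\Lambda_1/n\to\zeta$ and $\Lambda_2/n\to0$ in probability for i.i.d. budgets as well. Together with Lemma 5(ii) below, the theorem shows that a fixed common budget $k$ gives a giant component exactly when $k\ge3$.

**Theorem 4 (the double jump).** Let the budgets be i.i.d. with law $P$ and mean $\mu<\infty$.

(a) If $\beta<1$, there are $c,C>0$ such that $\mathbb P(c\log n\le\Lambda_1\le C\log n)\to1$.

(b) If $\beta=1$, both $\Lambda_1/n^{2/3}$ and $n^{2/3}/\Lambda_1$ are tight.

Power-law budgets of finite mean therefore give the Erdős–Rényi orders. In the configuration model, heavy-tailed degrees can change both orders [11, 12]. We do not determine the exact order of $\Lambda_2$ for $\beta>1$, or the critical scaling limit.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and "whp" means with probability tending to one.

## 2. Preliminaries

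An offer of cost $t$ is accepted with probability $a_1(t)$. For $u\ge0$, the Mecke formula for Poisson processes gives
$$\mathbb E\sum_{i\le D}u(\xi_i)=\langle a_1,u\rangle,\qquad \mathbb E\Big[\mathbf 1_{\{t<\xi_D\}}\sum_{i<D}u(\xi_i)\Big]=Ku(t).\tag{1}$$
For the second identity, insert a point $s$ into $N$. Both $s$ and $t$ precede the $D$-th point of the enlarged process exactly when $N(s\vee t)\le D-2$.

Let $Y_l$ be the set of costs of the offers made by generation $l-1$, and put $Y_l(u)=\sum_{t\in Y_l}u(t)$. By (1) and the symmetry of $K$, the intensity of $Y_l$ is $K^{l-1}a_1$. Hence
$$\mathbb EZ_l=\langle a_1,K^{l-1}a_1\rangle.\tag{2}$$

Put $g=-a_2'$ and $Iu(x)=\int_0^xu$. Then $K=I^*I$, where $I$ maps $L^2(dx)$ to $L^2(g\,dx)$. In particular the kernel of $K$ is positive semidefinite. The operator $II^*$ has kernel $x\wedge y$ on $L^2(g\,dx)$. This is the operator $H_1$ of [1], whose norm is $\beta_0$. So $\beta=\beta_0$ in their setting.

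We use two classical facts.

- *Hardy's inequality.* The kernel $1/(s\vee t)$ has norm $4$ on $L^2(\mathbb R_+)$.
- *Perron–Frobenius* [13, §XIII.12]. Suppose a bounded positive semidefinite operator has a strictly positive kernel and its norm is an eigenvalue. Then this eigenvalue is simple and has a positive eigenfunction.

Restrict the kernel of $K$ to $[0,T]^2$, where it lies between $a_2(T)>0$ and $1$. The resulting operator is compact, and its norm $\beta_T$ increases to $\beta$ as $T\to\infty$. Its positive unit eigenfunction $h_T$ is bounded above and away from zero on $[0,T]$. We extend $h_T$ by zero.

**Lemma 5.**

(i) $\limsup_{x\to\infty}xa_j(x)\le\tau$ for each $j$. Moreover, $\beta<\infty$ if and only if $\tau<\infty$, and in that case $a_1\in L^2$.

(ii) If $D\le2$ almost surely, then $\beta\le2^{-1/2}$. If $D\ge3$ almost surely, then $\beta\ge13/9$.

*Proof.* (i) We have
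$$a_j(x)\le\mathbb P(D\ge(1-\varepsilon)x)+\mathbb P(N(x)<(1-\varepsilon)x),$$
and the last term decays exponentially. This proves the first claim. If $\tau<\infty$, it follows that $a_1\in L^2$ and, by Hardy's inequality, that $\beta<\infty$.

Conversely, testing $K$ on $\mathbf 1_{[0,x]}$ gives $xa_2(x)\le\beta$. Also $a_2(k/2)\ge(1-o(1))\mathbb P(D\ge k)$. So $\tau\le2\beta$.

(ii) In the first case $a_2(x)\le e^{-x}$, so the squared Hilbert–Schmidt norm is at most $\int_0^\infty2xe^{-2x}dx=1/2$. In the second case $a_2(x)\ge(1+x)e^{-x}$, and the unit vector $e^{-t/2}$ gives
$$\beta\ge\int_0^\infty4xe^{-x}(1-e^{-x/2})^2dx=13/9.\qquad∎$$

## 3. Proof of Theorem 1

**Part (b).** The number $\Phi^l1(t)$ is the probability that an offer of cost $t$ has a descendant offer $l$ generations later. Each vertex makes finitely many offers, so $\Phi^l1\downarrow\rho$.

Conditioning on $(D,\xi_D)$ gives
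$$\Phi u(t)=\mathbb E\Big[\mathbf 1_{\{t<\xi_D\}}\Big(1-\big(1-Iu(\xi_D)/\xi_D\big)^{D-1}\Big)\Big].\tag{3}$$
By concavity, if $Iu\ge c\,Iv$ with $c\le1$, then $\Phi u\ge c\,\Phi v$.

Given $D\ge2$, the variable $\xi_D-\xi_1$ is independent of $\xi_1$ and has the law of $\xi_{D-1}$. By subadditivity, $\mathbb E(x\wedge\xi_k)\le2\,\mathbb E(x\wedge\xi_{k-1})$ for $k\ge2$. Therefore, with $c=\frac12\mathbb Eu(\xi_1)>0$,
$$I\Phi u(x)\ge\mathbb E\big[\mathbf 1_{\{D\ge2\}}u(\xi_1)\,(x\wedge(\xi_D-\xi_1))\big]\ge c\,\mathbb E\big[\mathbf 1_{\{D\ge2\}}(x\wedge\xi_D)\big]=c\,I\Phi1(x).$$
It follows that
$$\Phi^2u\ge c\,\Phi^21\ge c\rho.\tag{4}$$

Start the process from one offer of cost $t$, and let $O_l$ be the set of costs of its descendant offers $l$ generations later. The conditional probability of extinction given the first $l$ generations is $\prod_{s\in O_l}(1-\rho(s))$. By Lévy's zero–one law, this tends to $0$ on survival.

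The function $\rho$ is nonincreasing, and $\rho(s)\le a_1(s)<1$ for $s>0$. Hence $\sup\rho=\Phi\rho(0)<1$, and so $\sum_{s\in O_l}\rho(s)\to\infty$ on survival. Consequently
$$\Phi^l(c\rho)(t)=1-\mathbb E\prod_{s\in O_l}(1-c\rho(s))\to\rho(t).$$
By (4), $\Phi^l(c\rho)\le\Phi^{l+2}u\le\Phi^{l+2}1$, which proves (b).

**Part (a).** Let $\mathcal T^T$ be the tree obtained by discarding all offers of cost above $T$. Let $\rho_T$ and $\zeta_T$ be its survival probabilities. As above, $\rho_T$ is the limit of the iterates of the monotone map $u\mapsto\mathbf 1_{[0,T]}\Phi u$, started from $\mathbf 1_{[0,T]}$.

If $\beta>1$, choose $T$ with $\beta_T>1$. For small $\varepsilon>0$, Bonferroni's inequality gives
$$\Phi(\varepsilon h_T)\ge\varepsilon\beta_Th_T-\tfrac12\varepsilon^2\|h_T\|_1^2\ge\varepsilon h_T\quad\text{on }[0,T].$$
Thus $\rho_T\ge\varepsilon h_T$ and $\zeta>0$. The increasing limit of $\rho_T$ as $T\to\infty$ is a nonzero fixed point of $\Phi$, so it equals $\rho$ by (b). This also proves
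$$\zeta_T\uparrow\zeta.\tag{5}$$

Now suppose $\beta\le1$ and $\rho\not\equiv0$. By Lemma 5, $\rho\le a_1\in L^2$. Also $\rho=\Phi\rho\le K\rho$. If $\mathbb P(D\ge3)>0$, then (3) shows that this inequality is strict everywhere, which contradicts $\beta\le1$. Otherwise $\beta\le2^{-1/2}$, which contradicts $\|K\rho\|_2\ge\|\rho\|_2$.

**Part (c).** Since $a_1\ge c_Th_T$ for some $c_T>0$, equation (2) gives $\mathbb EZ_l\ge c_T^2\beta_T^{l-1}$. If $\beta<\infty$, it also gives $\mathbb EZ_l\le\|a_1\|_2^2\beta^{l-1}$. The rest is Lemma 5(i). ∎

## 4. Proof of Theorem 2

Choose $r\in(1,2]$ and $\gamma\in(r/(1+r),1)$ with $\tau<\beta\gamma(1-\gamma)$. Since $4\tau<\beta$, this is possible with $r$ near $1$. If $9\tau/2<\beta$, it is possible with $r=2$.

### A weighted spectral gap

Choose $\tau'>\tau$ with $\theta_0:=\tau'/(\gamma(1-\gamma))<\beta$. Then choose $T\ge1$ with $a_2(x)\le\tau'/x$ for $x\ge T$. Put
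$$\omega(t)=(t\vee T)^{-\gamma}.$$
Then $\omega\in L^2$ and $a_1\le C\omega$.

Write $K=J+R$, where $R$ has kernel $a_2(s\vee t\vee T)$. The kernel of $J$ is bounded and vanishes outside $[0,T]^2$. So $J$ is compact and $|Ju|\le C\|u\|_2\,\omega$. Hardy's inequality and the identity
$$\int_0^\infty\frac{s^{-\gamma}}{s\vee x}\,ds=\frac{x^{-\gamma}}{\gamma(1-\gamma)}$$
give $\|R\|_{2\to2}\le4\tau'\le\theta_0$ and $R\omega\le\theta_0\omega$.

A compact perturbation does not change the essential spectrum, so that of $K$ lies in $[0,\theta_0]$. Hence $\beta$ is an isolated eigenvalue. By Perron–Frobenius it is simple with eigenfunction $h>0$, and $K$ has norm $\theta_1<\beta$ on $h^\perp$. With (2), this proves part (a).

Next,
$$h=\sum_{j\ge0}\beta^{-j-1}R^jJh\le C\omega.\tag{6}$$
Fix $\theta\in(\theta_0\vee\theta_1,\beta)$. Applying the identity $K^l=R^l+\sum_{j<l}R^jJK^{l-1-j}$ to $u-\langle u,h\rangle h$ gives
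$$|K^lu-\beta^l\langle u,h\rangle h|\le C\theta^l\omega\qquad\text{whenever }|u|\le\omega.\tag{7}$$
In particular, the intensity of $Y_j$ is at most $C\beta^j\omega$.

### Convergence

Assume $\beta>1$ and put $\Xi=\sum_{i\le D}\omega(\xi_i)$. Since $\omega\le1$ and $\mathbb P(\xi_i<i/2)\le e^{-ci}$, we have $\|\omega(\xi_i)\|_4\le Ci^{-\gamma}$. The Minkowski and Cauchy–Schwarz inequalities, applied given $D$, yield
$$\mathbb E\big[(1+\xi_D^{1-\gamma})\,\Xi^r\big]\le C\,\mathbb ED^{(1+r)(1-\gamma)}<\infty.\tag{8}$$
The last moment is finite because $\tau<\infty$ and $(1+r)(1-\gamma)<1$.

Put $\Delta_j(u)=Y_{j+1}(u)-Y_j(Ku)$. Given $Y_1,\dots,Y_j$, this is a sum of independent centred variables, one for each offer in $Y_j$. For such sums the von Bahr–Esseen inequality [14] states that $\mathbb E|\sum X_i|^r\le2\sum\mathbb E|X_i|^r$. So for $|u|\le\omega$, by (8),
$$\mathbb E|\Delta_j(u)|^r\le C\beta^j\int_0^\infty\omega(t)\,\mathbb E\big[\mathbf 1_{\{t<\xi_D\}}\Xi^r\big]dt\le C\beta^j.\tag{9}$$

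By (6), (8) and (9), the martingale $\beta^{-l}Y_l(h)$ converges almost surely and in $L^r$. Its limit $W$ has positive mean.

If $u\perp h$ and $|u|\le\omega$, write
$$Y_l(u)=Y_1(K^{l-1}u)+\sum_{j=1}^{l-1}\Delta_j(K^{l-1-j}u).$$
Then (7)–(9) give $\|Y_l(u)\|_r\le Cl(\theta\vee\beta^{1/r})^l$. So the norms $\|\beta^{-l}Y_l(u)\|_r$ are summable. For every $u$ with $|u|\le C\omega$ we conclude that
$$\beta^{-l}Y_l(u)\to\langle u,h\rangle W\quad\text{almost surely and in }L^r.$$

Take $u(t)=\mathbb P(t<\xi_D,\ (D-1,\xi_D)\in A)\le a_1(t)$. Given $Y_l$, the count $Z_l(A)$ is a sum of independent Bernoulli variables with total mean $Y_l(u)$. Thus $\mathbb E(Z_l(A)-Y_l(u))^2\le C\beta^l$. This gives the convergence in (b), since $\langle u,h\rangle$ is the expectation displayed there.

Let $v(t)$ be the probability that the same nonnegative martingale, started from one offer of cost $t$, has a positive limit. Splitting at the first generation gives
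$$v=\Phi v,\qquad \mathbb P(W>0)=1-\mathbb E\prod_{i\le D}(1-v(\xi_i)).$$
As $\mathbb EW>0$, the function $v$ is nonzero. Theorem 1(b) gives $v=\rho$, so $\mathbb P(W>0)=\zeta$. Since $W=0$ on extinction, $W>0$ almost surely on survival.

### Sharpness

For $P(k)=1/(k(k-1))$ we have $\mathbb P(D\ge k)=1/(k-1)$ when $k\ge2$. So $\tau=1$ and
$$a_2(x)=\mathbb E\frac1{N(x)+1}=\frac{1-e^{-x}}x.$$
Hardy's inequality gives $\langle u,Ku\rangle<4\|u\|_2^2$ for $u\ne0$. Dilating test functions and using $xa_2(x)\to1$ gives $\beta=4$. So $4$ is not an eigenvalue. By (2) and the spectral theorem, $\mathbb EZ_l/4^l\to0$. ∎

## 5. Proof of Theorem 3

We combine local counts with sprinkling, as in [5]. In this model a new cheap edge can destroy existing edges. We therefore sprinkle in increasing order of cost, between vertices that have unused budget.

**Lemma 6.** Let $(X_e)$ be at most $\binom n2$ independent variables. Suppose each takes some fixed value with probability at least $1-T/n$. Suppose $F$ changes by at most $b$ when one variable changes. Then $\mathbb P(|F-\mathbb EF|\ge\varepsilon n)\le2e^{-cn}$, where $c=c(\varepsilon,b,T)>0$.

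*Proof.* The increments of the Doob martingale are bounded by $b$, and each has conditional variance at most $b^2T/n$. The total conditional variance is thus at most $V=b^2Tn/2$. Apply Freedman's inequality [15]: $\mathbb P(|F-\mathbb EF|\ge x)\le2\exp(-x^2/(2V+2bx))$. ∎

Take the costs to be exponential with mean $n$, and fix $T$. Let $X_e$ be the cost of $e$ if that cost is at most $T$, and $\infty$ otherwise. Let $G^T$ consist of the edges of $G_n$ of cost at most $T$. Call $v$ *open* if fewer than $d_v$ edges of the complete graph at $v$ cost at most $T$. Both $G^T$ and the set of open vertices are functions of $X=(X_e)$.

Fix integers $k$ and $r$. Call a vertex *anchored* if it is joined to an open vertex by a path in $G^T$ of length at most $r$, all of whose vertices have budget at most $r$. Call it *good* if it is anchored and its $G^T$-component has at least $k$ vertices. Define:

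- $F_1$, the number of vertices whose $G^T$-component has fewer than $k$ vertices and no open vertex;
- $F_2$, the number of good vertices.

**Concentration.** Changing one $X_e$ changes at most three edges of $G^T$: the edge $e$ and one further edge at each endpoint. It changes the open status of at most two vertices. Each such change affects boundedly many vertices in components of size below $k$. It also affects boundedly many anchored vertices, because vertices of budget at most $r$ have degree at most $r$. So Lemma 6 applies to $F_1$ and $F_2$, with $b=b(k,r)$.

**Means.** The edges of cost at most $T$ form an Erdős–Rényi graph. A ball of fixed radius around a uniform vertex, with its costs and budgets, converges in total variation to the corresponding ball in a Poisson$(T)$ Galton–Watson tree. That tree carries independent uniform costs on $[0,T]$ and independent budgets of law $P$. On it, the listing rule produces $\mathcal T^T$ as the root component. Hence $\mathbb EF_1/n$ and $\mathbb EF_2/n$ converge to the probabilities of the corresponding events for the root of $\mathcal T^T$.

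**Upper bound.** If $\mathcal T$ is finite, then for all large $T$ it equals $\mathcal T^T$ and has no open vertex. So $\lim\mathbb EF_1/n>1-\zeta-\varepsilon$ for suitable $T$ and $k$. A component of $G^T$ with no open vertex is a component of $G_n$. Therefore, with probability at least $1-e^{-cn}$,
$$\Lambda_1+\Lambda_2\le n-F_1+2k\le(\zeta+3\varepsilon)n.\tag{10}$$

**Lower bound.** We may assume $\beta>1$, and we choose the parameters afresh. By (5), take $T$ with $\zeta_T>\zeta-\varepsilon$.

Each offer in $\mathcal T^T$ goes, independently with probability $e^{-T}\mathbb P(D\ge2)$, to a vertex with $D\ge2$ and $\xi_1>T$. Such a vertex accepts and is open. Hence an infinite $\mathcal T^T$ almost surely contains an open vertex. Choose $r$ so that, with probability above $\zeta-\varepsilon$, the tree $\mathcal T^T$ is infinite and its root is anchored. Then, for **every** fixed $k$,
$$\mathbb P\big(F_2\ge(\zeta-2\varepsilon)n\big)\ge1-e^{-c(k)n}\quad\text{for large }n.\tag{11}$$

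An open vertex anchors at most $\sum_{j=0}^rr^j$ vertices. So a union of $G^T$-components with at least $\varepsilon n$ good vertices has at least $\eta n$ open vertices, where $\eta>0$ does not depend on $k$.

Condition on $X$. A *split* divides the $G^T$-components of size at least $k$ into two classes, each with at least $\varepsilon n$ good vertices. There are at most $2^{n/k}$ splits. Fix one, and let $A$ and $B$ be the sets of open vertices in its two classes. Every edge between $A$ and $B$ costs more than $T$, since otherwise it would belong to $G^T$.

Call an edge *new* if its cost lies in $(T,T+1]$. The edges of cost above $T$ are new independently, with probability $p=1-e^{-1/n}$. Let $F$ count the new $A$–$B$ edges that meet no other new edge. Each of these belongs to $G_n$, because it is the next cheapest edge at two open vertices. We have
$$\mathbb E[F\mid X]\ge\eta^2n^2p(1-p)^{2n}\ge\eta^2n/15.$$
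Changing whether one edge is new changes $F$ by at most $2$. Lemma 6 gives $\mathbb P(F=0\mid X)\le2e^{-c_1n}$, where $c_1$ depends only on $\eta$.

Now choose $k>2/c_1$. By a union bound, with probability at least $1-2e^{-c_1n/2}$ every split is crossed by an edge of $G_n$.

On this event, some component of $G_n$ contains at least $F_2-3\varepsilon n$ good vertices. Otherwise, collect components of $G_n$ in decreasing order of their number of good vertices until the total first reaches $\varepsilon n$. At least $\varepsilon n$ good vertices remain, so this gives an uncrossed split.

By (11), $\Lambda_1\ge(\zeta-5\varepsilon)n$ except with exponentially small probability. Together with (10), this proves the theorem. ∎

## 6. Upper bounds in Theorem 4

From now on the budgets are i.i.d. with mean $\mu<\infty$. Then $\tau=0$ and $\|a_1\|_1=\mu$. We use the continuous version $h=\beta^{-1}Kh$ of the eigenfunction, which is strictly decreasing.

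**Lemma 7.** We have $h\in L^1\cap L^\infty$. If $S$ satisfies $\int_S^\infty a_2\le\beta/2$, then $\|K^l\|_{1\to1}\le2\beta^l/a_2(S)$ for all $l\ge0$.

*Proof.* In Section 4, $\|R\|_{1\to1}\le Ta_2(T)+\int_T^\infty a_2$, which is less than $\beta$ for large $T$. So the series (6) converges in $L^1$.

Put $\hat h=h/\|h\|_1$. Since $|Ku|\le\|u\|_1a_2$, we have $\beta\hat h\le a_2$. Hence $h$ is bounded and $\int_0^S\hat h\ge1/2$. Since $a_2(s\vee t)\ge a_2(s)a_2(t)$, we also have $\beta\hat h\ge\frac12a_2(S)\,a_2$. Thus for $l\ge1$,
$$|K^lu|\le\|u\|_1K^{l-1}a_2\le\|u\|_1\frac{2\beta^l}{a_2(S)}\hat h.\qquad∎$$

### Counting trees

In this section take the costs to be uniform on $[0,n']$, where $n'=n-2n^{2/3}$. Put
$$\lambda=n/n',\qquad \tilde a_j=a_j+n^{-2}\mathbf 1_{[0,n]},$$
and let $\tilde K$ have kernel $\lambda\tilde a_2(s\vee t)$. Then $\|\tilde K-K\|_{1\to1}=O(n^{-1/3})$. Expanding the power $(K+(\tilde K-K))^l$ and using Lemma 7 gives
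$$\|\tilde K^l\|_{1\to1}\le C(\beta+Cn^{-1/3})^l.\tag{12}$$
Here $C$ depends only on upper bounds for $\mu$ and $1/a_2(S)$.

**Lemma 8.** Let $n$ be large. Fix a tree $\mathsf t$ on at most $n^{2/3}$ vertices of $[n]$, with at least one edge, and condition on the costs of its edges. There are independent events $E_u$, $u\in\mathsf t$, such that:

- $\mathsf t\subset G_n$ implies every $E_u$;
- $E_u$ depends only on $d_u$ and the costs of the edges from $u$ to vertices outside $\mathsf t$;
- $\mathbb P(E_u)\le\tilde a_j(x)$, where $j$ is the degree of $u$ in $\mathsf t$ and $x$ is the largest cost of a tree edge at $u$.

*Proof.* Let $E_u$ be the event that at most $d_u-j$ edges from $u$ to vertices outside $\mathsf t$ cost less than $x$. Independence and the first two properties are immediate.

There are $m\ge n-n^{2/3}$ outside vertices. The ordered costs of these edges have the law of $(n'\xi_i/\xi_{m+1})_{i\le m}$. If $\xi_{m+1}\ge n'$, at least $N(x)$ of them are below $x$. A Chernoff bound gives $\mathbb P(\xi_{m+1}<n')\le n^{-2}$. ∎

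Below we sum over trees with a given root $v$. Each other vertex has at most $n$ possible labels, and each edge cost has density $1/n'$. So each edge cost is integrated against at most $\lambda\,dt$. Write $\mathcal C(v)$ for the component of $v$.

### The subcritical case

Let $\beta<1$ and $0<z\le1$. Give a rooted tree the weight $z^{\ell}(1+z)^{i}$, where $\ell$ counts its non-root leaves and $i$ counts its other non-root vertices.

In a rooted tree with $k$ vertices, the subtrees containing the root have total weight $(1+z)^{k-1}$. To see this, group the sets $U$ of non-root vertices, each weighted by $z^{|U|}$, according to the subtree they span with the root.

Put $w_0=0$ and
$$w_{l+1}(t)=\lambda z\,\tilde a_1(t)+\lambda(1+z)\sum_{j\ge1}\frac1{j!}\int\tilde a_{j+1}(t\vee s_1\vee\dots\vee s_j)\prod_{i=1}^jw_l(s_i)\,ds_i.$$
Apply Lemma 8, dropping the event at the root. The subtrees of $G_n$ rooted at $v$, with height at most $l$ and at most $n^{2/3}$ vertices, then have expected total weight at most $\exp\|w_l\|_1$. The factors $1/j!$ account for the orderings of children. Hence, for $k\le n^{2/3}$,
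$$(1+z)^{k-1}\,\mathbb P(|\mathcal C(v)|\ge k)\le\sup_l\exp\|w_l\|_1.\tag{13}$$

If $\|w_l\|_1\le\delta\le1$, bounding $\tilde a_{j+1}$ by $\tilde a_1(t)$ for $j\ge2$ gives
$$w_{l+1}\le(1+z)\tilde Kw_l+\lambda(z+2\delta^2)\,\tilde a_1.$$
By (12), there is $C_1\ge1$ such that $\lambda\sum_l(1+z)^l\|\tilde K^l\tilde a_1\|_1\le C_1$ for all small $z$ and large $n$. So if $w_0,\dots,w_l$ have norm at most $\delta$, then $\|w_{l+1}\|_1\le C_1(z+2\delta^2)$.

Take $\delta=1/(4C_1)$ and a small fixed $z\le\delta/(2C_1)$. Induction gives $\|w_l\|_1\le\delta$ for all $l$. Now (13) and a union bound over $v$ show that $\Lambda_1\le C\log n$ whp.

### The critical case

We adapt the relative-entropy method of Dewan and Muirhead [7], in the form used by Hutchcroft [8], by perturbing the budget law.

Let $\beta=1$. By Lemma 5(ii), $P(j)>0$ for some $j\in\{1,2\}$. For $0<\varepsilon\le1/2$ put $P_\varepsilon=(1-\varepsilon)P+\varepsilon\delta_j$. The operator $K$ is linear in $P$, so Lemma 5(ii) gives
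$$1/2\le\beta(P_\varepsilon)\le1-\varepsilon/4.$$
The function $a_2$ for $P_\varepsilon$ lies between $a_2(t)/2$ and $a_2(t)+e^{-t}$. So the constant in (12) can be chosen independently of $\varepsilon$. Relative entropy is at most the $\chi^2$-divergence, so
$$\mathrm{KL}(P_\varepsilon\|P)\le\varepsilon^2/P(j).$$

Put $k=\lfloor n^{2/3}\rfloor$ and $\varepsilon=An^{-1/3}$. Choose the constant $A$ so large that, under $P_\varepsilon$, the right side of (12) is at most $C(1-\varepsilon/8)^l$.

The following procedure decides the event $\mathcal E=\{|\mathcal C(v)|\ge k\}$. Reveal all costs and query $d_v$. For each vertex found to lie in $\mathcal C(v)$, query the unknown budgets of the vertices on its list. This determines its neighbours in $G_n$. Stop when $k$ vertices have been found or the component is exhausted.

Let $Q$ be the number of queries. On $\mathcal E$ we have $Q\ge k$. Also $Q\le1+\sum d_u$, where the sum runs over the endpoints $u$ of the paths in $G_n$ that start at $v$ and have at most $k$ vertices. Apply Lemma 8 to each path, dropping $E_u$ at its last vertex. The remaining events are independent of $d_u$, so
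$$\mathbb E_\varepsilon Q\le C+C\sum_{l\ge0}\|\tilde K^l\tilde a_1\|_1\le C/\varepsilon,$$
where $\tilde K$ and $\tilde a_1$ are those of $P_\varepsilon$.

By the chain rule, the relative entropy between the laws of the revealed data under $P_\varepsilon$ and $P$ equals $\mathbb E_\varepsilon Q\cdot\mathrm{KL}(P_\varepsilon\|P)\le C\varepsilon$. Relative entropy dominates squared Hellinger distance, so
$$\Big(\sqrt{\mathbb P(\mathcal E)}-\sqrt{\mathbb P_\varepsilon(\mathcal E)}\Big)^2\le C\varepsilon.$$
Hence $\mathbb P(\mathcal E)\le2\,\mathbb E_\varepsilon Q/k+2C\varepsilon=O(n^{-1/3})$.

Finally, apply Markov's inequality to the number of vertices in components of size at least $k$. It gives $\mathbb P(\Lambda_1\ge xn^{2/3})\le C/x$ for $x\ge1$.

## 7. Lower bounds in Theorem 4

### An exploration

Keep a queue of offers, each with a cost and a label in $[n]$. One step runs as follows.

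1. If the queue is empty, add a *root offer* of cost $0$ with a label not seen before. That label has now been seen once.
2. Remove the first offer $(t,v)$ and *test* $v$: sample a fresh copy of $(D,N)$ and draw independent uniform labels for $\xi_1,\dots,\xi_D$. These labels count as seen.
3. If $t<\xi_D$, accept $v$ and append the labelled offers $\xi_1,\dots,\xi_{D-1}$.
4. Delete every queued offer whose label has been seen more than once.

If no unseen label remains, roots receive dummy labels. We use the link with $G_n$ only before this happens.

**Lemma 9.** The exploration can be coupled with $G_n$ so that the vertices accepted from one root until just before the next root are distinct and lie in one component.

*Proof.* Give each pair $vw$ an independent Poisson process $\Pi_{vw}$ of rate $1/n$, whose first point is the cost of $vw$. For a tested vertex $w$, let $x_w$ be its value of $\xi_D$. Put $x_w=0$ if $w$ is untested.

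To test $v$, form one process for each $w\ne v$: use $\Pi_{vw}$ on $(x_w,\infty)$ and independent auxiliary points of rate $1/n$ on $[0,x_w]$. For $w=v$ use only auxiliary points. Let $N$ be the superposition of these $n$ processes, with each point labelled by its $w$. Reveal $D=d_v$, and reveal $N$ up to its $D$-th point. By the strong Markov property this is a fresh sample with independent uniform labels.

When $v$ is tested, its label has been seen exactly once. So $v$ has not been tested before. Moreover, the previously revealed sets $\Pi_{vw}\cap[0,x_w]$ contain no point except the offer to $v$, if $v$ is not a root. Therefore the cost of every edge at $v$, other than the edge carrying that offer, is a point of $N$.

If $t<\xi_D$, then at most $D$ edges at $v$ cost less than $\xi_D$, and $v$ lists all of them. These include the incoming edge. They also include every outgoing offer $(\xi_i,y)$ that survives step 4, because the label $y$ is new and so $\xi_i$ is the first point of $\Pi_{vy}$. Thus every accepted non-root offer is an edge of $G_n$. ∎

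### The subcritical case

Until a label repeats, the exploration generates independent trees, each started from an offer of cost $0$. By (1) and Lemma 7, each tree has $1+\sum_{l\ge0}\|K^la_2\|_1<\infty$ offers on average. Each test draws $\mu$ labels on average. So the first $\lceil n^{1/3}\rceil$ trees use $O_{\mathbb P}(n^{1/3})$ labels, and whp no label repeats.

Each tree has at least $j$ vertices with probability at least $p^j$, where $p=\mathbb P(\xi_1\le1<\xi_D)>0$. Take $j=\lceil c\log n\rceil$ with $c$ small enough that $p^j\ge n^{-1/4}$. Then $\Lambda_1\ge c\log n$ whp, which completes part (a).

### The critical case

We use an exploration martingale, in the tradition of [9, 10]. Let $\beta=1$. Fix any integer sequence $m=m(n)\to\infty$ with $m=o(n^{2/3})$. We show that $\Lambda_1\ge cm$ whp, where $c$ depends only on $P$. Since the sequence is arbitrary, this implies that $n^{2/3}/\Lambda_1$ is tight.

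Let $t_j$ be the cost tested at step $j$. Using that step's sample, put
$$X_j=\mathbf 1_{\{t_j<\xi_D\}}\sum_{i<D}h(\xi_i)-h(t_j),\qquad M_k=\sum_{j\le k}X_j.$$
By (1) and $Kh=h$, the process $M$ is a martingale.

**Moments.** As $h\in L^1\cap L^\infty$, the full sum $\sum_{i\ge1}h(\xi_i)$ has all moments. So the conditional fourth moments of $X_j$ are uniformly bounded. Write $\sigma^2(t_j)$ for the conditional variance of $X_j$. The Mecke formula gives
$$\sigma^2(t)\le K(h^2)(t)+\iint a_3(t\vee s\vee s')h(s)h(s')\,ds\,ds'\le C_2\,a_1(t).\tag{14}$$
For $t\le T$ we also have
$$\sigma^2(t)\ge\mathbb P(\xi_D>T)\operatorname{Var}\Big(\sum_{i<D}h(\xi_i)\,\Big|\,\xi_D>T\Big)>0,$$
because $h$ is strictly decreasing.

Choose $T$ with $\mathbb E[D\mathbf 1_{\{\xi_D>T\}}]<1/2$. Offers of cost above $T$ come only from samples with $\xi_D>T$. By the law of large numbers, at least half of the first $k$ steps have $t_j\le T$ for all large $k$. This holds uniformly in $n$, since the law of the samples $(D,N)$ does not depend on $n$.

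Put $V_k=\sum_{j\le k}\sigma^2(t_j)$ and $\kappa(s)=\max\{k:V_k\le ms\}$. The sequence $V_k$ is predictable and strictly increasing. For fixed $s>0$, we have $|V_{\kappa(s)}-ms|\le C_2$, and $\kappa(s)\le Cms$ whp.

**Brownian limit.** We use the martingale functional central limit theorem [16]. It states that a time-changed martingale array converges to Brownian motion if, for every $s$, its conditional variance tends to $s$ and its conditional Lindeberg sums tend to $0$ in probability. Here the fourth-moment bound makes the Lindeberg sums $O(\kappa(s)/m^2)$. Hence $m^{-1/2}M_{\kappa(\cdot)}$ converges in law to a Brownian motion $B$.

Fix $\varepsilon>0$. The events
$$\{B_s>B_i+1\text{ for all }s\in[i+1,i+2]\},\qquad i=0,2,4,\dots,$$
are independent and have the same positive probability. Choose $q$ so that one with $i\le q$ occurs with probability above $1-\varepsilon$. For large $n$, with probability at least $1-\varepsilon$ there is then an integer $i\le q$ such that
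$$M_k-M_{\kappa(i)}>\sqrt m\qquad\text{for all }k\in[\kappa(i+1),\kappa(i+2)].\tag{15}$$

**Deletions.** By step $\kappa(q+2)$, whp only $O(m)$ labels have been seen. So the number of draws that repeat a label is $O_{\mathbb P}(m^2/n)=o_{\mathbb P}(\sqrt m)$. Each such draw deletes at most two offers.

Let $S_k$ be the sum of $h$ over the costs in the queue after step $k$. At step $j$, this sum changes by $X_j$, plus a nonnegative root term, minus the weight of the deleted offers. Since $h$ is bounded,
$$S_k\ge M_k-M_{\kappa(i)}-o_{\mathbb P}(\sqrt m),$$
uniformly in $i\le q$ and $\kappa(i)\le k\le\kappa(q+2)$. So, outside an event of probability $o(1)$, the queue is nonempty throughout the interval in (15). By Lemma 9, the vertices accepted in steps $\kappa(i+1)+1,\dots,\kappa(i+2)$ lie in one component.

**Size.** The number of acceptances up to step $k$, minus $\sum_{j\le k}a_1(t_j)$, is a martingale with bounded increments. By Doob's inequality it is $O_{\mathbb P}(\sqrt m)$ uniformly for $k\le\kappa(q+2)$. By (14), the component therefore has at least
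$$\frac{V_{\kappa(i+2)}-V_{\kappa(i+1)}}{C_2}-O_{\mathbb P}(\sqrt m)=\frac m{C_2}-O_{\mathbb P}(\sqrt m)$$
vertices. Since $\varepsilon$ was arbitrary, $\Lambda_1\ge m/(2C_2)$ whp. This completes the proof of Theorem 4. ∎

## References

1. M. Moharrami, V. Subramanian, M. Liu, R. Sundaresan, *The Erlang weighted tree, a new branching process*, Random Structures Algorithms (2024); arXiv:2002.03993.
2. R. J. La, M. Kabkab, *A new random graph model with self-optimizing nodes: connectivity and diameter*, Internet Math. 11 (2015).
3. H. Dabirian, V. Subramanian, *Connectivity of a family of bilateral preference random graphs*, arXiv:2209.05677; published online December 2025.
4. B. Bollobás, S. Janson, O. Riordan, *The phase transition in inhomogeneous random graphs*, Random Structures Algorithms 31 (2007).
5. B. Bollobás, O. Riordan, *An old approach to the giant component problem*, J. Combin. Theory Ser. B 113 (2015).
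6. B. Ráth, M. Szőke, L. Warnke, *Local limit of the random degree constrained process*, arXiv:2409.11747.
7. V. Dewan, S. Muirhead, *Upper bounds on the one-arm exponent for dependent percolation models*, Probab. Theory Related Fields 185 (2023).
8. T. Hutchcroft, *On the derivation of mean-field percolation critical exponents from the triangle condition*, J. Stat. Phys. 189 (2022); arXiv:2106.06400.
9. D. Aldous, *Brownian excursions, critical random graphs and the multiplicative coalescent*, Ann. Probab. 25 (1997).
10. A. Nachmias, Y. Peres, *The critical random graph, with martingales*, Israel J. Math. 176 (2010).
11. S. Janson, *The largest component in a subcritical random graph with a power law degree distribution*, Ann. Appl. Probab. 18 (2008).
12. A. Joseph, *The component sizes of a critical random graph with given degree sequence*, Ann. Appl. Probab. 24 (2014).
13. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.
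14. B. von Bahr, C.-G. Esseen, *Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$*, Ann. Math. Statist. 36 (1965).
15. D. Freedman, *On tail probabilities for martingales*, Ann. Probab. 3 (1975).
16. I. Helland, *Central limit theorems for martingales with discrete or continuous time*, Scand. J. Statist. 9 (1982).
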